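\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\orb}[1]{\overline{\Gamma\cdot #1}}
\DeclareMathOperator{\EL}{EL}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Puncture-forgetting maps and orbit closures]{Puncture-forgetting maps and orbit closures of point-pushing groups on measured foliations}
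\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kahn and Park associated with a measured foliation $\F$ on a punctured surface a measured foliation $\Phi(\F)$ on the surface with some punctures filled in. We show that $\Phi$ controls the orbit closures of the point-pushing group. If $\F\ne0$ has no closed leaf, its orbit closure lies in $\{\Phi\ge\Phi(\F)\}$ and contains all of this set, except possibly for an explicit class of non-uniquely ergodic foliations. We obtain sharp forms of the Kahn--Park theorem for any number of forgotten punctures: we characterize the dense orbits, compute the exact length that a Teichm\"uller ray loses under forgetting, and determine which fibers of $\Phi$ contain generic minimal foliations. As an application, we answer their question on quasi-minimizing geodesics and dense horospheres in the universal curve.
\end{abstract}

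\maketitle
\tableofcontents

\section{Introduction}
Filling in a puncture gives a homomorphism of mapping class groups and a fibration of Teichm\"uller spaces. Kahn and Park \cite{KP} recently found the corresponding map $\Phi$ on measured foliations. It is only semi-continuous, and it is constant on the orbits of the point-pushing group. In this article, we study how much of the dynamics of that group can be recovered from $\Phi$. We find that, for ergodic foliations without closed leaves, $\Phi$ is a complete invariant of the orbit closure. This leads to sharp versions of the main theorem of \cite{KP} and to a description of horospheres in the universal curve.

\subsection*{Puncture-forgetting maps}
Let $S=S_{g,n}$ with $\chi(S)<0$, and let $S'=S_{g,n+m}$ be obtained from $S$ by removing points $x_1,\dots,x_m$, where $m\ge1$. We write $x=x_1$. Let $\pi\colon\T(S')\to\T(S)$ be the forgetful map of Teichm\"uller spaces, and let $\Gamma$ be the kernel of the forgetful homomorphism of pure mapping class groups. For $m=1$ it is the point-pushing group. A \emph{lift} of a curve $\zeta$ on $S$ is a curve on $S'$ that is isotopic to $\zeta$ in $S$.

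By \cite[Theorem 1]{KP}, there is a map $\Phi\colon\MF(S')\to\MF(S)$ with
\begin{equation}\label{eq:Phi}
\pair{\Phi(\F)}{\zeta}=\inf\{\pair{\F}{\gamma}:\gamma\text{ is a lift of }\zeta\}.
\end{equation}
These functions of $\F$ are upper semi-continuous, and $\Phi^{-1}(0)$ is a dense $G_\delta$. Moreover,
\begin{equation}\label{eq:KP3}
\EL(\Phi(\F);Y)=\inf_{X\in\pi^{-1}(Y)}\EL(\F;X),
\end{equation}
and a Teichm\"uller ray $(X_t)$ generated by $\F$ satisfies
\begin{equation}\label{eq:KP4}
t-d(\pi(X_0),\pi(X_t))\le\frac12\log\frac{\EL(\F;X_0)}{\EL(\Phi(\F);\pi(X_0))}.
\end{equation}
A foliation is \emph{minimal} if it has positive intersection number with every curve. It is \emph{$x$-generic} if it has a single prong at $x$ and this prong extends to an infinite leaf. For $m=1$, Kahn and Park also construct a dense set of $x$-generic minimal foliations on which $\Phi$ does not vanish.

Every non-zero $\F$ is a finite sum of pairwise non-proportional \emph{components} $\F_j$. Each is either a weighted curve, called a \emph{closed leaf}, or an ergodic measure on a minimal sublamination that is not a curve. We write $\G\le\G'$ if $\pair{\G}{\zeta}\le\pair{\G'}{\zeta}$ for all curves $\zeta$.

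\begin{theorem}\label{A}
For every $m\ge1$ and every non-zero $\F\in\MF(S')$, the following hold.
\begin{enumerate}
\item \textup{(Proposition \ref{prop:add}, Lemma \ref{lem:closed})} We have $\Phi(\sum c_j\F_j)=\sum c_j\Phi(\F_j)$ for all $c_j\ge0$. If $\F$ has no closed leaf, then neither does $\Phi(\F)$.
\item \textup{(Theorem \ref{thm:dense})} The orbit $\Gamma\cdot\F$ is dense in $\MF(S')$ if and only if $\Phi(\F)=0$ and $\F$ has no closed leaf.
\item \textup{(Section \ref{sub:proofs})} If $\F$ has no closed leaf, then for every $X\in\T(S')$,
\[
\overline{\{\EL(\F;gX):g\in\Gamma\}}=\big[\EL(\Phi(\F);\pi(X)),\infty\big).
\]
\item \textup{(Theorem \ref{thm:asymp})} Let $(X_t)$ be a ray generated by $\F$. Put $a_j=\pair{\F_j}{\V}$, where $\V$ is the vertical foliation of its initial quadratic differential. Then
\[
\lim_{t\to\infty}\big(t-d(\pi(X_0),\pi(X_t))\big)
=\frac12\log\min_{c_j\ge0,\ c\ne0}\frac{\sum c_j^2a_j}{\EL\big(\sum c_j\Phi(\F_j);\pi(X_0)\big)}.
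\]
The limit is finite if and only if $\Phi(\F)\ne0$.
\item \textup{(Theorem \ref{thm:fibers})} Let $\G\in\MF(S)$ be non-zero. The fiber $\Phi^{-1}(\G)$ contains a minimal foliation that is $x_i$-generic for all $i$ if and only if $\G$ has no closed leaf.
\end{enumerate}
\end{theorem}

By (3), the fiber of $\pi$ in \eqref{eq:KP3} can be replaced by a single orbit, and every larger value is approximated as well. Taking $c=(1,\dots,1)$ in (4) gives \eqref{eq:KP4}, so the Kahn--Park bound is the exact limit when $\F$ has one component. The construction of generic minimal foliations in \cite{KP} does not prescribe their images, whereas (5) determines which non-zero images occur.

\subsection*{Orbit closures}
We say that a component $\cH_j$ of $\cH\in\MF(S')$ is \emph{killed} if $\Phi(\cH_j)=0$. We call $\cH$ \emph{mixed} if it has two components with the same support, exactly one of which is killed. Thus a mixed foliation has a non-uniquely ergodic minimal sublamination, and a foliation with one component is never mixed.

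\begin{theorem}\label{B}
Let $\F\in\MF(S')$ be non-zero and without closed leaves. Then
\begin{equation}\label{eq:B}
\orb{\F}\subset\{\cH\in\MF(S'):\Phi(\cH)\ge\Phi(\F)\},
\end{equation}
and $\orb{\F}$ contains every element of the right-hand side that is not mixed. Equality holds in \eqref{eq:B} in each of the following cases:
\begin{enumerate}
\item $\Phi(\F)=0$;
\item $m=1$, $n=0$, and $\Phi(\F)$ generates a ray that is recurrent in moduli space;
\item $m=1$, and $\Phi(\F)$ generates a ray that is bounded in moduli space.
\end{enumerate}
\end{theorem}

In particular, two non-zero unmixed foliations without closed leaves have the same orbit closure exactly when they have the same image under $\Phi$. The recurrence condition in (2) is satisfied by almost every element of $\MF(S)$. We do not know whether equality in \eqref{eq:B} holds in all cases. Mixed foliations cause no exceptions in Theorems \ref{A} and \ref{C}.

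For the full mapping class group, orbit closures were classified by Lindenstrauss--Mirzakhani \cite{LM} and Hamenst\"adt \cite{Ha}. For subgroups, Choi--Kim \cite{CK} treat conical limit points, and Miyachi \cite{Mi} studies horospherical limit sets up to null sets. The density result of \cite{CK} is applied in \cite[Section 9]{KP} to the invariant foliations of point-pushing pseudo-Anosov classes. A homogeneous counterpart of Theorem \ref{B} is the description of horocycle closures in $\mathbb Z$-covers by Farre--Landesberg--Minsky \cite{FLM}.

The proof uses \emph{straight lifts}, the foliations on $S'$ obtained by marking points on a foliation $\G$ of $S$. Paths of such foliations were used by Leininger--Schleimer \cite{LS} to connect ending laminations. Extremal length shows that a foliation with no killed component is a limit of straight lifts of its image. Conversely, $\orb{\F}$ contains all straight lifts of $\Phi(\F)$. The key step is to increase $\G$: pushing $x$ for a suitable real number of turns along a long closed transversal adds a prescribed amount of a prescribed ergodic measure in the limit.

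\subsection*{Horospheres in the universal curve}
Let $S_h(\F,r)=\{X:\EL(\F;X)=r\}$, and let $\pi^1$ be the projection to $\T(S')/\Gamma$. For $m=1$ this quotient is the universal curve over $\T(S)$. The \emph{horospherical limit set} of $\Gamma$ consists of the projective classes of those $\F\neq0$ with $0\in\orb{\F}$. For $m=1$, a curve on $S'$ is \emph{pre-peripheral} if it is peripheral in $S$. Motivated by a theorem of Eberlein \cite{Eb} in negative curvature, Kahn and Park asked how the properties (a)--(d) below are related \cite[Question 1]{KP}. They proved (a)$\Rightarrow$(b)$\Rightarrow$(c).

\begin{theorem}\label{C}
Let $\F\in\MF(S')$ be non-zero, let $(X_t)$ be a ray generated by $\F$, and let $r>0$.
\begin{enumerate}
\item If $\F$ has no closed leaf, then
\[
\overline{\Gamma\cdot S_h(\F,r)}=\{X\in\T(S'):\EL(\Phi(\F);\pi(X))\le r\}.
\]
\item The class of $\F$ is a horospherical limit point if and only if $\Phi(\F)=0$ and $\F$ has no closed leaf.
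\item Let $m=1$, and consider the following properties:
\begin{enumerate}
\item $\Phi(\F)\ne0$;
\item $t-d(\pi(X_0),\pi(X_t))$ is bounded;
\item $t-d(\pi^1(X_0),\pi^1(X_t))$ is bounded;
\item $\pi^1(S_h(\F,r))$ is not dense.
\end{enumerate}
If $\F$ is a weighted pre-peripheral curve, then \textup{(c)} and \textup{(d)} hold while \textup{(a)} and \textup{(b)} fail. For every other $\F$, the four properties are equivalent.
\end{enumerate}
\end{theorem}

Part (2) extends \cite[Theorem 2]{KP} to all $m$. It also corrects that statement in one case: pre-peripheral curves lie in $\Phi^{-1}(0)$, but their orbits are discrete.

\subsection*{Notations}
A \emph{curve} is an essential simple closed curve, usually up to isotopy. The space $\MF$ contains $0$ and is identified with the space of measured laminations. We write $\pair{\cdot}{\cdot}$ for intersection number, $d$ for Teichm\"uller distance and its quotient metric, and $T_\alpha$ for a Dehn twist. The quadratic differential on $X$ with horizontal foliation $\F$ is $q_{\F,X}$ \cite{HM}, and $\EL(\F;X)=\|q_{\F,X}\|$. A unit speed ray $(X_t)$ is \emph{generated by} $\F$ if $\EL(\F;X_t)=e^{-2t}\EL(\F;X_0)$; its initial differential is $q_{\F,X_0}$.

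\section{Additivity and straight lifts}
In this section, we prove Theorem \ref{A}-(1) and approximate foliations by straight lifts. From \cite{KP} we need only the case $m=1$ of \eqref{eq:Phi} and \eqref{eq:KP3}, and the following consequence of \cite[Theorem 1-(3)]{KP}:
\begin{equation}\label{eq:attained}
\parbox{0.85\textwidth}{for $m=1$, a non-zero foliation without closed leaves is $x$-generic if and only if the infimum in \eqref{eq:KP3} is not attained.}
\end{equation}
By \eqref{eq:Phi}, the map $\Phi$ is homogeneous, monotone and equivariant, and it is a composition of maps that forget one puncture. Each set $\{\Phi\ge\G\}$ is closed and $\Gamma$-invariant, which already gives \eqref{eq:B}.

\subsection{Extremal length and twisting}
We use three standard facts \cite{GM,Ke}. First,
\begin{equation}\label{eq:dual}
\EL(\F;X)=\max_{\V\ne0}\frac{\pair{\F}{\V}^2}{\EL(\V;X)},
\end{equation}
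and for $\F\ne0$ the maximum occurs exactly at the multiples of the vertical foliation of $q_{\F,X}$. Second, two foliations that jointly fill the surface are the horizontal and vertical foliations of a quadratic differential. Third, Kerckhoff's formula says that $e^{2d(X,X')}=\sup_{\F\neq0}\EL(\F;X')/\EL(\F;X)$.

\begin{thm}[{\cite[Theorem 1]{Wa}; \cite[Lemma 4.7]{AFB}, \cite[Corollary 1.2]{LQ}}]\label{thm:walsh}
Let $(X_t)$ be generated by $\F=\sum\F_j$, and let $a_j$ be as in Theorem \ref{A}-(4). For all $\W\in\MF$ and $c_j\ge0$, as $t\to\infty$,
\begin{align}
e^{-2t}\EL(\W;X_t)&\searrow\sum\pair{\F_j}{\W}^2/a_j,\label{eq:W1}\\
e^{2t}\EL\Big(\sum c_j\F_j;X_t\Big)&\nearrow\sum c_j^2a_j.\label{eq:W2}
\end{align}
\end{thm}

The monotonicity comes from Kerckhoff's formula. The case of \eqref{eq:W2} in which some $c_j$ vanish follows from the positive case, since $\sqrt{\EL}$ is monotone and subadditive by \eqref{eq:dual}.

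\begin{lem}\label{lem:rays}
Let $\F=\sum\F_j$ be a non-zero foliation on $S$ or $S'$, and let $p_j>0$.
\begin{enumerate}
\item There is a ray $(X_t)$, generated by a positive combination of the $\F_j$, along which $e^{2t}\EL(\sum c_j\F_j;X_t)\nearrow\sum c_j^2p_j$ for all $c_j\ge0$.
\item We have $\cH\le\F$ if and only if $\cH=\sum c_j\F_j$ with $0\le c_j\le1$.
\item If $t_l\to\infty$ and $e^{2t_l}\EL(\cH_l;X_{t_l})\le C$ along the ray in \textup{(1)}, then a subsequence of $(\cH_l)$ converges to some $\sum c_j\F_j$ with $\sum c_j^2p_j\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $\V$ that fills jointly with $\F$, and put $\lambda_j=\pair{\F_j}{\V}/p_j$. Apply \eqref{eq:W2} to the differential with foliations $\sum\lambda_j\F_j$ and $\V$.

(2) If $\cH\le\F$, then $\pair{\cH}{\F}=0$. So we can write $\cH=\sum c_j\E_j$ and $\F=\sum d_j\E_j$, where the $\E_j$ are the components of $\F+\cH$. By \eqref{eq:dual} and (1), we have $\sum c_j^2p_j\le\sum d_j^2p_j$ for all positive weights $p_j$. Hence $c_j\le d_j$. The converse is clear.

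(3) By Kerckhoff's formula, $e^{2s}\EL(\cH_l;X_s)\le C$ for $0\le s\le t_l$. So a subsequence converges, and its limit $\cH$ satisfies this bound for all $s\ge0$. By \eqref{eq:dual} and \eqref{eq:W1}, $\cH$ is at most a multiple of $\F$. Now apply (2) and (1).
\end{proof}

Fix a pants decomposition containing a curve $\alpha$. The Dehn--Thurston coordinates \cite{PH} give a homogeneous homeomorphism from $\MF$ to a product of copies of $(\mathbb R_{\ge0}\times\mathbb R)/((0,\tau)\sim(0,-\tau))$. The coordinates at $\alpha$ are $(\pair{\cdot}{\alpha},\tau_\alpha)$. The twist $T_\alpha$ adds the first of them to the second. If the first vanishes, then $|\tau_\alpha|$ is the weight of $\alpha$ as a closed leaf. Neither twisting about $\alpha$ nor changing this weight affects the other coordinates.

Two disjoint simple closed curves $\gamma,\gamma'$ on $S'$ are \emph{twins} if they cobound an annulus whose only puncture is $x$; in \cite{KP}, each is a simple pull of the other. An arc from $x$ to $\gamma$, with interior disjoint from $\gamma$, determines a twin of $\gamma$. If this twin is peripheral, we treat it as $0\in\MF(S')$. The element $P=T_\gamma T_{\gamma'}^{-1}\in\Gamma$ pushes $x$ once around the annulus. By \cite[Lemma 4.2]{Iv}, for every $\cH\in\MF(S')$, every curve $\beta$ and every integer $N$,
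\begin{equation}\label{eq:ivanov}
(|N|-2)\,\Sigma-\pair{\cH}{\beta}\le\pair{P^N\cH}{\beta}\le|N|\,\Sigma+\pair{\cH}{\beta},
\end{equation}
where $\Sigma=\pair{\cH}{\gamma}\pair{\gamma}{\beta}+\pair{\cH}{\gamma'}\pair{\gamma'}{\beta}$.

\subsection{Additivity}
\begin{prop}\label{prop:add}
If $\pair{\F}{\F'}=0$, then $\pair{\Phi(\F)}{\Phi(\F')}=0$ and $\Phi(\F+\F')=\Phi(\F)+\Phi(\F')$.
\end{prop}

\begin{proof}
We may assume $m=1$. Fix a curve $\zeta$ on $S$. Its lifts, with twins joined by edges, form a tree \cite[Theorem 7.1]{KLS}. Let $\gamma,\gamma'$ be adjacent in this tree, and realize them and a lamination $\cH$ geodesically. In the punctured annulus between them, let $u$ be the measure of the arcs of $\cH$ with both ends on $\gamma$, and $v$ the measure of those with both ends on $\gamma'$. Arcs of the two kinds turn around $x$ from opposite sides and would cross. Hence
\[
uv=0\qquad\text{and}\qquad\pair{\cH}{\gamma'}-\pair{\cH}{\gamma}=2(v-u).
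\]
Taking $\cH=\F+\F'$, we see that the increments of $f=\pair{\F}{\cdot}$ and $f'=\pair{\F'}{\cdot}$ along an edge never have opposite signs.

Next, $\pair{\cH}{\cdot}$ is convex along geodesics of the tree. For $x$-generic $\cH$ this is contained in \cite[Lemma 4.8]{KP}; here is a direct argument. By continuity, we may assume that $\cH$ is a curve. Let $\gamma_1\ne\gamma_2$ be neighbors of $\gamma$, with annuli $A_1,A_2$ and numbers $u_1,v_1,u_2,v_2$. We must show that $v_1+v_2\ge u_1+u_2$, so we may suppose $u_1>0$. The $u_1$ arcs cut off nested disks in $A_1$ containing $x$. There is an arc from $x$ to $\gamma$ in $A_2$ that meets $\cH$ exactly $v_2$ times. It must leave the largest of the nested disks, for otherwise it would determine the twin $\gamma_1$. Thus $v_2\ge u_1>0$, and so $u_2=0$. This proves convexity.

Now take lifts $\gamma$ and $\gamma'$ at which $f$ and $f'$, respectively, are within $\epsilon$ of their infima. On the geodesic between them, choose a vertex minimizing $f+f'$. By the sign condition, it is a local minimum of both $f$ and $f'$ on this geodesic. By convexity, it minimizes both on the whole geodesic. Therefore $\inf(f+f')=\inf f+\inf f'$. Finally, $\Phi(\F)$ and $\Phi(\F')$ are both at most $\Phi(\F+\F')$, so their intersection number is zero.
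\end{proof}

\subsection{Straight lifts}
\begin{defn}[Straight lift]
For $\G\in\MF(S)$ and $X\in\T(S')$, regard $q=q_{\G,\pi(X)}$ as a quadratic differential on $X$. Its horizontal foliation $\G^X\in\MF(S')$ is the \emph{straight lift} of $\G$ at $X$. Let $\cL(\G)$ be the closure of $\{\G^X:X\in\T(S')\}$.
\end{defn}

The map $(\G,X)\mapsto\G^X$ is continuous and equivariant, and $\EL(\G^X;X)=\EL(\G;\pi(X))$. Thus $\cL(\G)$ is preserved by every pure mapping class whose image on $S$ fixes $\G$, in particular by $\Gamma$. If $\G$ has no closed leaf, then neither does $\G^X$. For a curve $\zeta$, the foliation $\zeta^X$ is a convex combination of at most $m+1$ lifts of $\zeta$, obtained by cutting the cylinder of $q$ along the leaves through the $x_i$.

More generally, a non-atomic invariant transverse measure $\nu$ for the horizontal foliation of $q$ defines elements $\nu\in\MF(S)$ and $\nu_X\in\MF(S')$. A nearly minimizing representative of a curve can be moved off the $x_i$, so $\Phi(\nu_X)=\nu$. In particular, $\Phi(\G^X)=\G$ and $\cL(\G)\subset\{\Phi\ge\G\}$.

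\begin{lem}\label{lem:equal}
If $\Phi(\cH)\ge\G$, then $\EL(\cH;X)\ge\EL(\G;\pi(X))$, with equality only if $\cH=\G^X$.
\end{lem}

\begin{proof}
Assume $\G\ne0$. The inequality $\pair{\cH}{\V^X}\ge\pair{\G}{\V}$ holds when $\V$ is a curve, and hence for all $\V\in\MF(S)$. Take $\V$ to be the vertical foliation of $q=q_{\G,\pi(X)}$. Then $\pair{\cH}{\V^X}\ge\|q\|=\EL(\V^X;X)$. Both assertions follow from \eqref{eq:dual} and its equality case.
\end{proof}

\begin{lem}\label{lem:closed}
If $\Phi(\F)$ has a closed leaf, then so does $\F$.
\end{lem}

\begin{proof}
Suppose $\Phi(\F)\ge c\zeta$ with $c>0$, and let $(X_t)$ be generated by $\F$. For each $t$ there is a curve $\gamma_t$ with $\frac{c}{m+1}\gamma_t\le(c\zeta)^{X_t}$. By Lemma \ref{lem:equal}, $e^{2t}\EL(\gamma_t;X_t)$ is bounded. Curves form a closed discrete subset of $\MF(S')$, so Lemma \ref{lem:rays}-(3) shows that some $\gamma_t$ is a multiple of a component of $\F$.
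\end{proof}

\begin{prop}\label{prop:approx}
If no component of $\cH\ne0$ is killed, then $\cH\in\cL(\Phi(\cH))$.
\end{prop}

\begin{proof}
Let $\G=\Phi(\cH)$, and choose $\V$ that fills $S$ jointly with $\G$. The numbers $p_j=\pair{\Phi(\cH_j)}{\V}$ are positive. Take the ray of Lemma \ref{lem:rays}-(1) for $\cH$ and these weights. By Lemma \ref{lem:equal},
\[
e^{2t}\EL(\G^{X_t};X_t)\le e^{2t}\EL(\cH;X_t)\le\sum p_j.
\]
Hence a subsequence of $(\G^{X_t})$ converges to some $\sum c_j\cH_j\in\cL(\G)$ with $\sum c_j^2p_j\le\sum p_j$. The image of this limit under $\Phi$ is at least $\G$. Pairing with $\V$ and using Proposition \ref{prop:add}, we get $\sum c_jp_j\ge\sum p_j$. Therefore $\sum(c_j-1)^2p_j\le0$, and the limit is $\cH$.
\end{proof}

\section{Projections of Teichm\"uller rays}
The following theorem contains Theorem \ref{A}-(4). We allow $m=0$, with $\pi$ and $\Phi$ the identity; that case is due to Walsh \cite{Wa}.

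\begin{thm}\label{thm:asymp}
Let $(X_t)$ be generated by $\F=\sum\F_j$, and let $a_j$ be as in Theorem \ref{A}-(4). Then
\[
\lim_{t\to\infty}e^{-2t}\EL(\W;\pi(X_t))=Q(\W):=\sum\pair{\Phi(\F_j)}{\W}^2/a_j,
\]
locally uniformly in $\W\in\MF(S)$. For every $Y\in\T(S)$,
\begin{equation}\label{eq:defect}
t-d(Y,\pi(X_t))\nearrow\frac12\log\min_{c_j\ge0,\ c\ne0}\frac{\sum c_j^2a_j}{\EL\big(\sum c_j\Phi(\F_j);Y\big)}\in(-\infty,\infty].
\end{equation}
\end{thm}

\begin{proof}
Put $c_j=\pair{\Phi(\F_j)}{\W}/a_j$ and $\G=\Phi(\sum c_j\F_j)$. Then $\pair{\G}{\W}=Q(\W)=\sum c_j^2a_j$. By Lemma \ref{lem:equal} and \eqref{eq:W2}, we have $\EL(\G;\pi(X_t))\le e^{-2t}Q(\W)$. So \eqref{eq:dual} gives $e^{-2t}\EL(\W;\pi(X_t))\ge Q(\W)$.

If $\gamma$ is a lift of a curve $\zeta$, then $\EL(\zeta;\pi(X_t))\le\EL(\gamma;X_t)$. By \eqref{eq:W1},
\[
\limsup_{t\to\infty}e^{-2t}\EL(\zeta;\pi(X_t))\le\sum\pair{\F_j}{\gamma}^2/a_j.
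\]
By Proposition \ref{prop:add}, a sequence of lifts that is minimizing for $\F$ in \eqref{eq:Phi} is minimizing for every $\F_j$. So the infimum of the right-hand side is $Q(\zeta)$. This proves convergence on the dense set of weighted curves.

By \eqref{eq:dual}, $e^{-t}\EL(\W;\pi(X_t))^{1/2}$ is the maximum of $\pair{\W}{\V}$ over all $\V$ with $\EL(\V;\pi(X_t))\le e^{-2t}$. Since $\pi$ is $1$-Lipschitz, these $\V$ lie in the compact set $\{\EL(\cdot\,;\pi(X_0))\le1\}$. So these functions of $\W$ are equicontinuous, and the convergence is locally uniform.

Kerckhoff's formula, the Cauchy--Schwarz inequality and \eqref{eq:dual} now give
\[
\lim_{t\to\infty}e^{2d(Y,\pi(X_t))-2t}=\sup_{\W\ne0}\frac{Q(\W)}{\EL(\W;Y)}
=\max_{c}\frac{\EL\big(\sum c_j\Phi(\F_j);Y\big)}{\sum c_j^2a_j}.
\]
This is \eqref{eq:defect}; the monotonicity follows from the triangle inequality. The maximum is zero exactly when $\Phi(\F)=0$. If $S=S_{0,3}$, then $\MF(S)=\{0\}$ and the theorem is trivial.
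\end{proof}

\section{Orbit closures}
In this section, we prove Theorem \ref{A}-(2,3) and Theorem \ref{B}. They follow from the next statement.

\begin{thm}\label{thm:L}
Let $\F\in\MF(S')$ and $\G\in\MF(S)$ have no closed leaves, with $\G\ne0$.
\begin{enumerate}
\item We have $\cL(\Phi(\F))\subset\orb{\F}$.
\item For every curve $\alpha$ on $S'$, the set $\{\cH\in\cL(\G):\pair{\cH}{\alpha}>0\}$ is dense in $\cL(\G)$.
\item If $\cH\in\cL(\G)$ and $\alpha$ is a curve with $\pair{\cH}{\alpha}=0$, then $\cH+c\alpha\in\cL(\G)$ for all $c\ge0$.
\item If $\G'\ge\G$ has no closed leaf, then $\cL(\G')\subset\cL(\G)$.
\end{enumerate}
\end{thm}

We assume $m=1$ until Section \ref{sub:several}. The fiber $\pi^{-1}(Y)$ is then the universal cover of $Y$ with deck group $\Gamma$, and the covering map records the position of $x$.

A pre-peripheral curve $\gamma$ bounds a disk containing $x$ and a puncture $y$ of $S$. For fixed $y$, these curves form one $\Gamma$-orbit, and $T_\gamma\in\Gamma$. The complement of the disk is a copy of $S$, so each $\W\in\MF(S)$ defines $\W^\gamma\in\MF(S')$. The foliations with zero intersection number with $\gamma$ are exactly the $\W^\gamma+c\gamma$, and $\Phi(\W^\gamma+c\gamma)=\W$.

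Suppose that $x$ is joined to $y$ by a horizontal segment of $q_{\W,\pi(X)}$ with no singular point in its interior, and let $\gamma$ surround this segment. Then $\pair{\W^X}{\gamma}=0$. Since $q_{\W,\pi(X)}$ has no peripheral cylinder, we obtain
\begin{equation}\label{eq:prong}
\W^X=\W^\gamma.
\end{equation}

\subsection{From an orbit to the straight lifts}
\begin{proof}[Proof of Theorem \ref{thm:L}-(1) for $m=1$]
Put $\W=\Phi(\F)$ and fix $Y\in\T(S)$.

\textbf{(Step 1)} We show that $\W^X\in\orb{\F}$ for some $X\in\pi^{-1}(Y)$. By \eqref{eq:KP3}, there are $X_l\in\pi^{-1}(Y)$ with $\EL(\F;X_l)\to\EL(\W;Y)$. We pass to subsequences freely. Suppose first that $g_lX_l\to X$ for some $g_l\in\Gamma$. Then $g_l\F$ converges to some $\cH$ with $\EL(\cH;X)=\EL(\W;Y)$, and Lemma \ref{lem:equal} gives $\cH=\W^X$.

Otherwise, the position of $x$ tends to a puncture $y$. Choose $g_l\in\Gamma$ so that on $g_lX_l$ a fixed pre-peripheral curve $\gamma$ bounds a small disk around $y$. Then $\EL(\gamma;g_lX_l)\to0$. For a curve $\zeta$ on $S$, we have $\limsup\EL(\zeta^\gamma;g_lX_l)\le\EL(\zeta;Y)$, because a compact annulus in $Y$ eventually misses the disk. By \eqref{eq:dual},
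\begin{equation}\label{eq:cusp}
\pair{g_l\F}{\gamma}\to0,\qquad\limsup\pair{g_l\F}{\zeta^\gamma}^2\le\EL(\W;Y)\EL(\zeta;Y).
\end{equation}
As $\gamma$ is not a closed leaf of $g_l\F$, we can compose $g_l$ with a power of $T_\gamma$ so that $|\tau_\gamma(g_l\F)|\le\pair{g_l\F}{\gamma}$. This does not affect \eqref{eq:cusp}.

The sequence $(g_l\F)$ is now bounded. Otherwise, after rescaling, it would have a non-zero limit $\V^\gamma$ with $\pair{\V}{\zeta}=0$ for all $\zeta$, which is absurd. So $g_l\F\to\V^\gamma$ for some $\V\in\MF(S)$. We have $\V\ge\W$ by \eqref{eq:B}, and $\EL(\V;Y)\le\EL(\W;Y)$ by \eqref{eq:cusp}. Lemma \ref{lem:equal}, applied to a straight lift of $\V$, gives $\V=\W$. If $\W\neq0$, then $\W^\gamma$ is a straight lift over $Y$ by \eqref{eq:prong}; if $\W=0$, this is trivial.

\textbf{(Step 2)} We show that $\W^X\in\orb{\F}$ for every $X\in\pi^{-1}(Y)$. As $Y$ is arbitrary, this will finish the proof. Assume $\W\ne0$, and let $\overline Y$ be $Y$ with its punctures filled in. For $z\in Y$, the foliations $\W^X$ with $X$ lying over $z$ form a $\Gamma$-orbit $O(z)$. For a puncture $y$, let $O(y)$ be the orbit of the $\W^\gamma$ with $\gamma$ surrounding $x$ and $y$. Put $E=\{z\in\overline Y:O(z)\subset\orb{\F}\}$. It is non-empty by Step 1, and $E\cap Y$ is closed in $Y$.

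The orbit $O(z)$ is constant along closed horizontal segments of $q_{\W,Y}$. Indeed, at regular points $x$ can be moved by an isotopy along the leaves. At zeros we use continuity, and at punctures we use \eqref{eq:prong}.

By Lemma \ref{lem:closed}, $q_{\W,Y}$ has no horizontal cylinder. So the horizontal saddle connections cut $\overline Y$ into finitely many domains $D$, in each of which every infinite half-leaf is dense. Each boundary component of $D$ has a prong pointing into $D$, since nearby leaves are not closed. Hence every point of $\overline D$ is joined by horizontal segments to a half-leaf that is dense in $D$. Thus $E$ contains each $\overline D$ that it meets. Since $\overline Y$ is connected, $E=\overline Y$.
\end{proof}

\subsection{Adding a curve}
\begin{proof}[Proof of Theorem \ref{thm:L}-(2) for $m=1$]
Suppose that $\pair{\cdot}{\alpha}$ vanishes on a non-empty open set $U\subset\cL(\G)$. Fix $Y$. For $g\in\Gamma$, put $U_g=\{X\in\pi^{-1}(Y):\G^X\in gU\}$. By (1), the orbit of each $\G^X$ is dense in $\cL(\G)$. So the open sets $U_g$ cover $\pi^{-1}(Y)$. They are translates of one another, and hence are all non-empty.

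We claim that $g\alpha=h\alpha$ whenever $U_g\cap U_h\ne\emptyset$. Choose $X$ in the intersection such that $x$ lies on a non-singular leaf of $q_{\G,Y}$. Marking $x$ creates no new saddle connection. So $x$ lies inside the subsurface $R\subset S$ filled by one of the minimal sublaminations of $\G$, and $\G^X$ fills $R\setminus\{x\}$. The curves $g\alpha$ and $h\alpha$ have zero intersection number with $\G^X$, so they can be isotoped off $R$ in $S'$. As $R$ is an essential subsurface with $\chi(R)<0$, they are essential in $S$. They are isotopic in $S$, and $R$ is not an annulus, so they are isotopic in $S\setminus R\subset S'$. This proves the claim.

Since $\pi^{-1}(Y)$ is connected, $\Gamma$ fixes $\alpha$. This is impossible, because $\Gamma$ contains pseudo-Anosov classes \cite{Kra}.
\end{proof}

\begin{proof}[Proof that \textup{(2)} implies \textup{(3)}, for every $m$]
Since $\Phi(\cH)\ge\G$, the image of $\alpha$ in $S$ is inessential or has zero intersection number with $\G$. So $T_\alpha$ preserves $\cL(\G)$. By (2), there are $\cH_l\to\cH$ in $\cL(\G)$ with $\pair{\cH_l}{\alpha}>0$. These numbers tend to zero, so we can choose integers $N_l$ with
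\[
\tau_\alpha(\cH_l)+N_l\pair{\cH_l}{\alpha}\to|\tau_\alpha(\cH)|+c.
\]
The Dehn--Thurston coordinates show that $T_\alpha^{N_l}\cH_l\to\cH+c\alpha$.
\end{proof}

\subsection{Adding an ergodic measure}
We first approximate an ergodic measure by closed transversals, with a uniform bound on intersection number times length. Related approximations appear in \cite{LeM}.

\begin{lem}\label{lem:closing}
Let $q$ be a quadratic differential on $Y$ with horizontal foliation $\G$ and vertical foliation $\V$. Let $\K$ be an ergodic transverse measure on a minimal domain $D$ of $\G$, with $\pair{\K}{\V}=1$. There are vertical segments $J_l$ shrinking to a regular point $z_0$, and simple closed curves $\zeta_l$ meeting $J_l$ and transverse to $\G$, with the following properties. Put $L_l=\pair{\zeta_l}{\V}$ and $w_l=\int_{\zeta_l}d\G=\pair{\G}{\zeta_l}$.
\begin{enumerate}
\item We have $0<w_lL_l\le C$ for a constant $C$.
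\item We have $|\beta\cap\zeta_l|/L_l\to\int_\beta d\K$ for every polygonal curve $\beta$ that has no horizontal edge and avoids $z_0$ and the singular points.
\item We have $\zeta_l/L_l\to\K$ in $\MF(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
The product of $\K$ with horizontal length is a probability measure $\mu$ on $D$. By the ergodic theorem, the leaf through $\K$-almost every point equidistributes to $\mu$ in both directions. By Egorov's theorem, this happens uniformly on a subset $B$ of a vertical segment, with $\K(B)>0$. By the differentiation theorem for Radon measures, there is $z_0\in B$ on a non-singular leaf such that, as vertical segments $J$ centered at $z_0$ shrink,
\[
\K(B\cap J)/\K(J)\to1\qquad\text{and}\qquad\G(J)/\K(J)\text{ stays bounded}.
\]

Consider the first return map of the horizontal flow to $J\times\{\text{left},\text{right}\}$. It preserves $\K$, and its mean return time is $1/\K(J)$. By Markov's inequality, at least half of the points return twice within length $4/\K(J)$. So for small $J$ there is a leaf segment of length at most $4/\K(J)$ that meets $J$ in exactly three consecutive points $p_0,p_1,p_2$, with $p_0,p_1\in B$. As $J$ shrinks, its two arcs become arbitrarily long, and so both equidistribute to $\mu$.

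If one of the arcs has its ends on opposite sides of $J$, close it up by a subsegment of $J$. Otherwise, one arc has both ends on the left and the other has both ends on the right. In that case, join the two left ends to the two right ends across $J$, preserving the vertical order. This uses one vertical jump if $p_1\notin[p_0,p_2]$. If $p_1\in[p_0,p_2]$, it uses two jumps, which both go up or both go down when read from left to right.

In every case, an arbitrarily small perturbation gives a simple closed curve $\zeta$ whose slope is finite, non-zero and of constant sign. It is transverse to both foliations. So it is essential and realizes both intersection numbers \cite[Expos\'e 5]{FLP}. Hence $0<\pair{\G}{\zeta}\le\G(J)$ and $\pair{\zeta}{\V}\le4/\K(J)$, which gives (1). Taking the perturbations small enough, (2) follows from equidistribution, applied to thin flow boxes over the edges of $\beta$. By (2), the sequence $\zeta_l/L_l$ is bounded, and each of its limits is at most $\K$. Such a limit is a multiple of $\K$ by Lemma \ref{lem:rays}-(2), and pairing with $\V$ gives (3).
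\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}-(4) for $m=1$]
By Lemma \ref{lem:rays}-(2), we may add one component at a time. So let $\G'=\G+b\K$, where $b>0$ and $\K$ is ergodic and not a curve. By (1), it suffices to find $\cH\in\cL(\G)$ without closed leaves such that $\Phi(\cH)=\G'$.

\emph{Case 1: the supports of $\K$ and $\G$ are disjoint.} Take $\cH=(\G')^X=\G_X+b\K_X$, where $\G$ and $\K$ are viewed as transverse measures for $q_{\G',\pi(X)}$. By Proposition \ref{prop:approx}, $\G_X\in\cL(\G)$. The foliation $\K_X$ is a limit of weighted curves disjoint from $\G_X$. So $\cH\in\cL(\G)$ by (3).

\emph{Case 2: $\K$ is supported on a minimal sublamination of $\G$.} Fix $Y$, normalize $\K$, and apply Lemma \ref{lem:closing} to $q_{\G,Y}$. Choose $X\in\pi^{-1}(Y)$ over $z_0$. For real $u\ge0$, let $X_l(u)$ be obtained from $X$ by moving $x$ along $J_l$ to $\zeta_l$, and then $u$ turns around $\zeta_l$. Put $\cH_l(u)=\G^{X_l(u)}$. This is continuous in $u$, and $\cH_l(0)\to\G_X$.

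The motion around $\zeta_l$ is realized by an isotopy supported in an arbitrarily thin annulus. Let $\beta$ be as in Lemma \ref{lem:closing}-(2), with $l$ so large that $\beta$ misses $J_l$. The isotopy replaces each crossing of the annulus by an arc that makes $u$ turns forward and $u$ turns back. Therefore
\begin{equation}\label{eq:upper}
\pair{\cH_l(u)}{\beta}\le\int_\beta d\G+2\lceil u\rceil\,w_l\,|\beta\cap\zeta_l|.
\end{equation}

For a lower bound, fix a curve $\zeta$ on $S$ with $\pair{\K}{\zeta}>0$, and a lift $\beta_0$ of $\zeta$. For an integer $N\ge2$, we have $\cH_l(N)=P^{\pm N}\cH_l(0)$, where $P$ is defined by the twins on the two sides of $\zeta_l$. Both twins are lifts of $\zeta_l$, so \eqref{eq:ivanov} gives
\[
\pair{\cH_l(N)}{\beta_0}\ge2(N-2)\,w_l\pair{\zeta_l}{\zeta}-\pair{\cH_l(0)}{\beta_0}.
\]
Put $A=\pair{(\G+b\K)_X}{\beta_0}$, which exceeds $\pair{\G_X}{\beta_0}$. Let $N_l=2+\lceil M/(w_lL_l)\rceil$, where $M$ is a large constant. By Lemma \ref{lem:closing}-(3), for all large $l$ we have
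\[
\pair{\cH_l(0)}{\beta_0}<A<\pair{\cH_l(N_l)}{\beta_0}.
\]
So there is $u_l\in[0,N_l]$ with $\pair{\cH_l(u_l)}{\beta_0}=A$.

By Lemma \ref{lem:closing}-(1), $2N_lw_lL_l\le C':=2M+6C$. Now \eqref{eq:upper} and Lemma \ref{lem:closing}-(2) give
\[
\limsup_{l\to\infty}\pair{\cH_l(u_l)}{\beta}\le\int_\beta d(\G+C'\K).
\]
Take the infimum over the representatives $\beta$ of each curve on $S'$. We find that a subsequence of $\cH_l(u_l)$ converges to some $\cH\in\cL(\G)$ with $\cH\le(\G+C'\K)_X$. By Lemma \ref{lem:rays}-(2), $\cH=\nu_X$ for a transverse measure $\nu\le\G+C'\K$. Also $\nu=\Phi(\cH)\ge\G$, so $\nu=\G+b'\K$ for some $b'\ge0$. Finally, $\pair{\cH}{\beta_0}=A$ forces $b'=b$.
\end{proof}

\subsection{Several punctures}\label{sub:several}
\begin{proof}[Proof of Theorem \ref{thm:L} for $m>1$]
We use induction on $m$. Write $\Phi=\Phi''\circ\Phi'$, where $\Phi'$ forgets any one of the $x_i$. Use the notation $\Gamma',\cL'$ and $\Gamma'',\cL''$ for the two factors. Then $\Gamma$ surjects onto $\Gamma''$ with kernel $\Gamma'$. A straight lift for $\Phi$ is a straight lift for $\Phi'$ of a straight lift for $\Phi''$.

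If $\F$ has no closed leaf, then
\begin{equation}\label{eq:induct}
\W\in\overline{\Gamma''\cdot\Phi'(\F)}\quad\Longrightarrow\quad\W^X\in\orb{\F}\ \text{ for all }X\in\T(S').
\end{equation}
Indeed, $\W=\lim\Phi'(g_l\F)$ with $g_l\in\Gamma$, and $\Phi'(g_l\F)^X\in\overline{\Gamma'\cdot g_l\F}$ by the case $m=1$.

By Lemma \ref{lem:closed} and induction, \eqref{eq:induct} applies to every $\W\in\cL''(\Phi(\F))$. This proves (1). For $\F$ a straight lift of $\G$, it applies to every $\W\in\cL''(\G')\subset\cL''(\G)$, and $\orb{\F}\subset\cL(\G)$. This proves (4). Finally, the case $m=1$ of (1) gives
\begin{equation}\label{eq:sandwich}
\G^X\in\cL'(\Phi'(\G^X))\subset\overline{\Gamma'\cdot\G^X}\subset\cL(\G).
\end{equation}
So (2) follows from the case $m=1$, and we have seen that it implies (3).
\end{proof}

\subsection{Proofs of Theorem \ref{A}-(2,3) and Theorem \ref{B}}\label{sub:proofs}
\begin{thm}\label{thm:dense}
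For non-zero $\F\in\MF(S')$, the following are equivalent: \textup{(i)} $\Phi(\F)=0$ and $\F$ has no closed leaf; \textup{(ii)} $0\in\orb{\F}$; \textup{(iii)} $\orb{\F}=\MF(S')$.
\end{thm}

\begin{proof}
Theorem \ref{thm:L}-(1) gives (i)$\Rightarrow$(ii), and (iii)$\Rightarrow$(ii) is trivial. Assume (ii). Then $\Phi(\F)=0$, since $\{\Phi\ge\Phi(\F)\}$ is closed and invariant. A closed leaf of weight $c$ would give $\EL(g\F;X)\ge c^2\min_\alpha\EL(\alpha;X)>0$ for all $g$. So (i) holds.

To prove (iii), choose $g_l\in\Gamma$ with $g_l\F=\epsilon_l\cH_l$, where $\epsilon_l\to0$ and $\cH_l\to\cH\ne0$. For any twins $\gamma,\gamma'$ and any $c>0$, \eqref{eq:ivanov} shows that
\[
P^{\lfloor c/\epsilon_l\rfloor}g_l\F\to c\big(\pair{\cH}{\gamma}\gamma+\pair{\cH}{\gamma'}\gamma'\big).
\]
So $\orb{\F}$ contains these multicurves. Let $\K$ be minimal, uniquely ergodic and not proportional to $\cH$, and let $\gamma$ tend projectively to $\K$. Eventually $\pair{\cH}{\gamma}>0$. Every projective limit of the multicurves has zero intersection number with $\K$, and so equals the class of $\K$. Thus $\K\in\orb{\F}$. Such $\K$ are dense.
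\end{proof}

\begin{proof}[Proof of Theorem \ref{A}-(3)]
Let $\G=\Phi(\F)$. By Lemma \ref{lem:equal}, all values $\EL(\F;gX)=\EL(g^{-1}\F;X)$ are at least $\EL(\G;\pi(X))$. If $\G=0$, we apply Theorem \ref{thm:dense}. Otherwise, Theorem \ref{thm:L}-(1,4) shows that $(c\G)^X\in\orb{\F}$ for all $c\ge1$. Its extremal length on $X$ is $c^2\EL(\G;\pi(X))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{thm:dense}, we may assume that $\G=\Phi(\F)\ne0$. By Lemma \ref{lem:closed}, $\G$ has no closed leaf. Let $\cH$ be unmixed with $\Phi(\cH)\ge\G$. Write $\cH=\cH^++\cH^0$, where $\cH^0$ is the sum of the closed leaves and the killed components. Then $\Phi(\cH^0)$ is a weighted multicurve, while $\G'=\Phi(\cH^+)$ has no closed leaf. Proposition \ref{prop:add} and Lemma \ref{lem:rays}-(2) give $\G'\ge\G$. By Proposition \ref{prop:approx} and Theorem \ref{thm:L}-(4),
\[
\cH^+\in\cL(\G')\subset\cL(\G).
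\]
Since $\cH$ is unmixed, the supports of $\cH^0$ and $\cH^+$ are disjoint. So $\cH^0$ is a limit of weighted multicurves disjoint from $\cH^+$. By Theorem \ref{thm:L}-(3,1), $\cH\in\cL(\G)\subset\orb{\F}$.

It remains to show that in cases (2) and (3), no $\cH$ with $\Phi(\cH)\ge\G$ is mixed. Let $(Y_t)$ be the given ray generated by $\G$, with vertical foliation $\V$, and let $(X_t)$ be generated by $\cH$. By Lemma \ref{lem:equal} and Kerckhoff's formula, $e^t\G$ and $e^{-t}\V$ have bounded extremal length on $\pi(X_t)$. When $Y_t$ lies over a fixed compact subset of moduli space, $\pair{e^t\G}{\zeta}+\pair{e^{-t}\V}{\zeta}$ is bounded away from zero over all curves $\zeta$, because it dominates the flat length of $\zeta$. By \eqref{eq:dual}, at these times every sufficiently short curve on $X_t$ is pre-peripheral.

If $(X_t)$ is recurrent in moduli space, then $\cH$ is uniquely ergodic by Masur's criterion \cite{Ma}, and hence unmixed. This always happens in case (2), where there are no pre-peripheral curves. In case (3), suppose that $(X_t)$ is not recurrent. Then $X_t$ has a very short pre-peripheral curve for all large $t$. Distinct pre-peripheral curves intersect, so by \eqref{eq:dual} and continuity this curve $\gamma$ is eventually constant. Hence $\pair{\cH}{\gamma}=0$ and $\cH=\W^\gamma+c\gamma$, which is unmixed.
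\end{proof}

\section{Generic minimal foliations in a prescribed fiber}
The next theorem proves Theorem \ref{A}-(5). Together with the proof of Theorem \ref{B}, it also shows that the foliations in question accumulate on every unmixed $\cH$ with $\Phi(\cH)\ge\G$. Note that $\G$ need not fill $S$.

\begin{thm}\label{thm:fibers}
Let $\G\in\MF(S)$ be non-zero. If $\G$ has a closed leaf, then $\Phi^{-1}(\G)$ contains no minimal foliation. Otherwise, the minimal foliations in $\Phi^{-1}(\G)$ that are $x_i$-generic for all $i$ contain a dense $G_\delta$ subset of $\cL(\G)$.
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{lem:closed}. Suppose that $\G$ has no closed leaf. The closed set $\cL(\G)$ is a Baire space. In it, the condition $\Phi(\cH)=\G$ is the intersection of the open conditions $\pair{\Phi(\cH)}{\zeta}<\pair{\G}{\zeta}+1/k$. It holds for the straight lifts, so it is residual. Minimality is residual by Theorem \ref{thm:L}-(2).

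Let $Z_i\subset\MF(S')$ be the set of all straight lifts for the map that forgets only $x_i$. It is a countable union of compact sets. By \eqref{eq:attained} and Lemma \ref{lem:equal}, a minimal foliation outside $Z_i$ is $x_i$-generic. So it suffices to show that $\cL(\G)\setminus Z_i$ is dense in $\cL(\G)$.

Let $m=1$. For $c>1$, the foliation $c\,\G^X$ lies in $\cL(\G)$ by Theorem \ref{thm:L}-(4), and it is not a straight lift of $\G$. Letting $c\to1$, we see that every compact set of straight lifts of $\G$ is nowhere dense in $\cL(\G)$. So $Z_1\cap\Phi^{-1}(\G)$ is meager, and hence so is $Z_1\cap\cL(\G)$. For $m>1$, the density follows from this case and \eqref{eq:sandwich}.
\end{proof}

\section{Horospheres and quasi-minimizing rays}
\begin{proof}[Proof of Theorem \ref{C}]
(1) By Lemma \ref{lem:equal}, the right-hand side is a closed $\Gamma$-invariant set containing $S_h(\F,r)$; this is true for every $\F$. Conversely, let $X$ belong to it. By Theorem \ref{A}-(3), there are $g_l\in\Gamma$ with $\EL(g_l\F;X)\to r$. Moving $X$ a distance tending to zero along the geodesic generated by $g_l\F$, we reach $S_h(g_l\F,r)=g_lS_h(\F,r)$.

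(2) This is part of Theorem \ref{thm:dense}.

(3) Properties (a) and (b) are equivalent by Theorem \ref{thm:asymp}. If $\Phi(\F)=0$ and $\F$ has a closed leaf $\gamma$, then $\gamma$ is pre-peripheral, and $\F=\W^\gamma+c\gamma$ with $\W=\Phi(\F)=0$. So by Theorem \ref{thm:dense}, we have $0\notin\orb{\F}$ if and only if $\Phi(\F)\ne0$ or $\F$ is a weighted pre-peripheral curve. It remains to show that each of (c) and (d) is equivalent to $0\notin\orb{\F}$.

Suppose $0\in\orb{\F}$. Then (d) fails by (1) and (2). Apply \eqref{eq:defect} with $m=0$, normalizing $\max c_j=1$. For every $g\in\Gamma$ we get
\[
\lim_{t\to\infty}\big(t-d(gX_0,X_t)\big)\ge\frac12\log\frac{\min_ja_j}{\EL(\F;gX_0)}.
\]
The right-hand side is unbounded as $g$ varies, so (c) fails.

Suppose $0\notin\orb{\F}$, so that $\EL(\F;gX_0)\ge\epsilon>0$ for all $g\in\Gamma$. Kerckhoff's formula gives
\[
d(gX_0,X_t)\ge t+\frac12\log\frac{\epsilon}{\EL(\F;X_0)},
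\]
which is (c). If $\Phi(\F)\ne0$, then $\Gamma\cdot S_h(\F,r)$ lies in the proper closed subset $\{X:\EL(\Phi(\F);\pi(X))\le r\}$, so (d) holds. If $\F$ is a weighted curve, then the horospheres $S_h(g\F,r)$ form a locally finite collection, because only finitely many curves have extremal length below a given bound on a compact set. Each is closed and nowhere dense, so their union is not dense. Thus (d) holds in this case too.
\end{proof}

\end{document}
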